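\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\Q}{\mathbb Q}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\HyCom}{\mathsf{HyCom}}
\newcommand{\Feyn}{\mathrm{Feyn}}
\newcommand{\AFeyn}{\mathrm{AFeyn}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\kk}{\mathfrak k}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A pairing on BV graph complexes and the cohomology of the handlebody group}
\author{Claude}
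\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borinsky, Br\"uck and Willwacher determined the top and top$-2$ weight cohomology
of the Feynman transform of $D\mathsf{BV}^*$, which is a graph complex for the
handlebody group. Willwacher extended their comparison with the Feynman transform
of $\mathsf{BV}$ to all weights. We give a short proof of these results by means of
an explicit pairing, which multiplies decorations and integrates over trivalent
graphs. The pairing respects the differentials by one linear identity at a
four-valent vertex, and it is perfect because the Gerstenhaber operad is Koszul.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Feynman transform \cite{GK} turns a cyclic operad or cooperad into a complex of
decorated graphs of loop order $g$ with $n$ legs. The commutative operad $\Com$
gives Kontsevich's graph complex. The cobar construction $D\BV^*$ of the
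Batalin--Vilkovisky cooperad gives a complex $\Feyn_\kk(D\BV^*)$ which, by a theorem
of Giansiracusa \cite{Gi}, computes the rational cohomology of the mapping class
group of a handlebody with $n$ marked discs. Its amputated version
$\AFeyn_\kk(D\BV^*)$ plays the same role for marked points \cite[Appendix A]{BBW}.

These complexes are graded by \emph{weight}, which is twice the total degree of the
$\BV^*$-decorations. Borinsky, Br\"uck and Willwacher \cite{BBW} described the two
highest weights in terms of $\Com$ and the hypercommutative operad
$\HyCom=H_\bullet(\MM_{0,-})$. The purpose of this note is to prove their results
more simply.

We fix $g,n$ with $2g+n\geq 3$, omit $(\!(g,n)\!)$ from the notation, and write
$\gr_W$ for the part of weight $W$.

\subsection{Results about the Feynman transform of \texorpdfstring{$D\BV^*$}{DBV*}}

\begin{thm}[{\cite[Theorem 1.2]{BBW}}]\label{thm:top}
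\leavevmode
\begin{enumerate}
\item The cohomology of $\Feyn_\kk(D\BV^*)$ lives in weights $0\leq W\leq 6g-6+4n$,
and that of $\AFeyn_\kk(D\BV^*)$ in weights $0\leq W\leq 6g-6+2n$.
\item In weight $0$ both complexes have the cohomology of $\Feyn_\kk(D\Com^*)$.
For $n=0$ this is $H^\bullet(\Out(F_g))$.
\item In the highest weight,
\begin{align*}
\gr_{6g-6+2n}H^{6g-6+2n-k}(\AFeyn_\kk(D\BV^*))&\cong H^{-k}(\Feyn(\Com)),\\
\gr_{6g-6+4n}H^{6g-6+3n-k}(\Feyn_\kk(D\BV^*))&\cong H^{-k}(\Feyn(\Com))\otimes\sgn_n .
\end{align*}
\end{enumerate}
\end{thm}

Decorating the vertex at leg $j$ with the class $\psi_j$ defines a chain map
$\Feyn(\Com^*)\to\gr_2\Feyn(\HyCom^*)$ of degree $2$. The transposes of these maps
are the components of
\[
\Psi^k_\wedge\colon \gr_2H^k(\Feyn(\HyCom))\to\bigoplus_{j=1}^nH^{k+2}(\Feyn(\Com)).
\]

\begin{thm}[{\cite[Theorems 1.3--1.5]{BBW}}]\label{thm:two}
If $(g,n)\neq(1,1)$, then\footnote{The second formula holds also for $(g,n)=(0,2)$,
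where both sides vanish. The third requires $2g+n\geq3$.}
\begin{align*}
\gr_{6g-8+2n}H^{6g-6+2n-k}(\AFeyn_\kk(D\BV^*))&\cong\gr_2H^{-k}(\Feyn(\HyCom)),\\
\gr_{6g-8+4n}H^{6g-6+3n-k}(\Feyn_\kk(D\BV^*))&\cong
 \ker\Psi_\wedge^{-k}\oplus\coker\Psi_\wedge^{-k-1},\\
\gr_2H^k(\Feyn(\BV^*))&\cong\gr_2H^k(\Feyn(\HyCom^*)).
\end{align*}
\end{thm}

\subsection{A duality in all weights}

Both theorems will be read off from one statement. For $P\subset\{1,\dots,n\}$ let
$K_P$ be the version of $\Feyn_\kk(D\BV^*)$ in which only the legs outside $P$ are
amputated. Thus
\[
K_\emptyset=\AFeyn_\kk(D\BV^*),\qquad K_{\{1,\dots,n\}}=\Feyn_\kk(D\BV^*).
\]
Let $\GC(A_P)$ be the complex of at least trivalent graphs whose $\BV^*$-decorations
are invariant under one circle action for each edge and for each leg outside $P$.
Precise definitions are in Section~\ref{sec:setup}.

\begin{thm}\label{thm:duality}
Put $N=3g-3+n$ and $p=|P|$. For all $W$ and $k$ there is a perfect pairing
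\[
\gr_WH^k(\GC(A_P))\otimes\gr_{2N+2p-W}H^{2N+p-k}(K_P)\to\Q .
\]
A permutation of the legs that preserves $P$ multiplies the pairing by the sign of
its restriction to $P$. Moreover, $\GC(A_\emptyset)$ is quasi-isomorphic to
$\Feyn(\BV^*)$.
\end{thm}

The case $P=\emptyset$ was posed as a question in \cite[Section 9]{BBW} and proved
by Willwacher \cite[Theorem 1.2]{W}.

\subsection{Comparison with earlier proofs}

The top weight was first treated by Hainaut and Petersen \cite{HP}, using
Teichm\"uller theory. The proof in \cite{BBW} starts from the computation of
$H(D\BV^*)$ in \cite{DCV}. It then proves a formality statement, studies the Feynman
transform of the gravity operad, and identifies the differential of a spectral
sequence by calculating with cocycles in the Koszul dual of $\BV$. The proof in
\cite{W} constructs a cyclic $\infty$-operad with binary and ternary compositions,
and compares it with $D\BV^*$ through the topological recursion relations for
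integrals of $\psi$-classes.

Our argument needs no model for $D\BV^*$, no homotopy operads and no intersection
numbers. We first trade bivalent vertices for invariant decorations. These form an
algebra, so they can be multiplied and integrated, and this gives the pairing. Apart
from the standard description of the framed little discs, the only input for
Theorem~\ref{thm:duality} is the Koszul self-duality of the Gerstenhaber operad.
No result of \cite{BBW,HP,W} is used.

Several ideas are borrowed. The pairing is an algebraic counterpart of the
Poincar\'e duality used in \cite{HP}, whose introduction also suggests working with
stable graphs. Coefficient systems on graphs, and the link between Koszul and
Verdier duality, are developed in \cite{LaV}. The classes $E_{ij}$ appear in
\cite{GS,BBW}. Section~\ref{sec:two} adapts the resolution of $H^2(\MM_{0,r})$ from
\cite{PW} and cancellation arguments from \cite[Sections 5 and 7]{BBW}.

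\section{Recollections and setup}\label{sec:setup}

We work over $\Q$, with cohomological degrees and the Koszul sign rule. Dualizing
reverses degrees and keeps weights. Every graph complex below is finite dimensional
in each weight, so all our filtrations are finite in each weight.

\subsection{A lemma on derivations}

\begin{lemma}\label{lem:split}
Let $R$ be a graded commutative algebra with derivations $\kappa_1,\dots,\kappa_m$
of degree $-1$ such that $\kappa_a\kappa_b=-\kappa_b\kappa_a$ for all $a,b$.
Suppose that $\theta_1,\dots,\theta_m\in R^1$ satisfy $\kappa_a\theta_b=\delta_{ab}$.
Then multiplication is an isomorphism
$\Lambda[\theta_1,\dots,\theta_m]\otimes\bigcap_a\ker\kappa_a\to R$,
and $\kappa_a$ corresponds to $\partial/\partial\theta_a$.
\end{lemma}

\begin{proof}
The identity $r=\kappa_1(\theta_1r)+\theta_1\kappa_1r$ shows that
$R=\Lambda[\theta_1]\otimes\ker\kappa_1$. Apply induction to $\ker\kappa_1$.
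\end{proof}

\subsection{Graph complexes with coefficients}

Graphs are connected, have loop order $g$ and $n$ numbered legs, and have vertices
of valence $\geq2$. Legs count as half-edges but not as edges. A graph is
\emph{stable} if all valences are $\geq3$. We write $E\Gamma$ for the set of edges
of $\Gamma$, and $\det\Gamma$ for the top exterior power on symbols $x_e$,
$e\in E\Gamma$, of degree $1$.

A \emph{splitting} $s$ of $\Gamma$ is an unordered partition of the half-edges at
one vertex into two nonempty parts. It determines a graph $\Gamma_s$ with one new
edge $e_s$. We call $s$ stable if both parts have at least two elements.

A \emph{contraction} $\Gamma\to G$ is the collapse of a forest followed by an
isomorphism. A \emph{coefficient system} $M$ is a contravariant functor from stable
graphs and contractions to dg vector spaces. We write its structure maps as
restrictions, $m\mapsto m|_\Gamma$, and set
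\begin{equation}\label{equ:GC}
\GC(M)=\bigoplus_{[G]}\bigl(\det G\otimes M(G)\bigr)_{\Aut G},\qquad
d(o\otimes m)=(-1)^{|o|}o\otimes dm+\sum_s x_{e_s}o\otimes m|_{G_s}.
\end{equation}
Here $G$ runs over isomorphism classes of stable graphs and $s$ over stable
splittings. The functor $\GC$ is exact. The constant system gives
$\GC(\Q)=\Feyn(\Com^*)$.

\subsection{The Batalin--Vilkovisky cooperad}\label{sec:BV}

For a finite set $S$ with $|S|\geq2$, let $C(S)=\BV^*(\!(S)\!)$. This is the
cohomology algebra of the space of genus zero Riemann surfaces with parametrized
boundary circles labelled by $S$, and cocomposition is induced by gluing
\cite{Ge,Bu}. For two boundary circles the space is homotopy equivalent to $S^1$.
We denote the generator of its first cohomology by $\xi$. Rotation of the circle
$h\in S$ induces a map $c\mapsto1\otimes c+\xi\otimes\iota_hc$. The $\iota_h$ are
anticommuting derivations of degree $-1$ and square zero.

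Put $C(\Gamma)=\bigotimes_vC(S_v)$, where $S_v$ is the set of half-edges at the
vertex $v$. We need three facts.

\begin{enumerate}
\item[(B1)] A contraction $\Gamma\to G$ induces an algebra map $C(G)\to C(\Gamma)$.
It commutes with $\iota_h$ for every half-edge $h$ of $G$. Its image is killed by
$\iota_h-\iota_{h'}$ for every collapsed edge $\{h,h'\}$, because rotating either of
two circles before gluing them has the same effect.

\item[(B2)] Let $E_{ij}=E_{ji}\in C^1(S)$ be the pullback of $\xi$ under the map
that caps off all circles except $i$ and $j$. Capping commutes with gluing up to
homotopy, so $\iota_hE_{ij}=\delta_{hi}+\delta_{hj}$. For the same reason, a
splitting sends $E_{ij}$ to $E_{ij}$ if it does not separate $i$ from $j$, and to
$E_{ih}+E_{h'j}$ if it does. Here $\{h,h'\}$ is the new edge.

\item[(B3)] For $S=\{0,\dots,r\}$ the space of surfaces is equivalent to the space
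of $r$ framed little discs. Hence
$C(S)=\Ger^*(r)\otimes\Lambda[E_{01},\dots,E_{0r}]$, where $\Ger$ is the
Gerstenhaber operad and $E_{0i}$ is the angle of the $i$-th framing. Setting the
$E_{0i}$ to zero gives the map of cooperads dual to $\Ger\subset\BV$.
\end{enumerate}

The space $\Ger^*(r)^1$ has the basis $\omega_{ij}$, $i<j$, given by the directions
between pairs of discs. We have $E_{ij}=E_{0i}+E_{0j}-2\omega_{ij}$. Indeed, both
sides come from $C^1(\{0,i,j\})$, and they have the same images under
$\iota_0,\iota_i,\iota_j$, which together are injective on that space. So the
$E_{ij}$ form a basis of $C^1(S)$.

If $|S|\geq3$, choose for each $h\in S$ two further elements $i,j$ and put
\[
\theta_h=\tfrac12(E_{hi}+E_{hj}-E_{ij}),\qquad\text{so that}\qquad
\iota_k\theta_h=\delta_{kh}.
\]
If $|S|=3$, then $C(S)$ has dimension $8$ and hence equals $\Lambda[\theta_h:h\in S]$.

A \emph{strand} of a stable graph $G$ is an edge or a leg outside $P$. Orient the
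edges, and put $\kappa_\epsilon=\iota_h-\iota_{h'}$ for an edge $\epsilon=(h,h')$
and $\kappa_\epsilon=\iota_j$ for a leg $\epsilon=j\notin P$. Define
\[
A_P(G)=\bigcap_{\text{strands }\epsilon}\ker\kappa_\epsilon\ \subset\ C(G).
\]
By (B1), $A_P$ is a coefficient system of graded commutative algebras. Its weight is
twice its degree, and $\gr_0A_P=\Q$. For an edge $e=\{h,h'\}$, the operators
$\iota_h$ and $\iota_{h'}$ agree on $A_P(G)$, and we call this operator $\iota_e$.

\subsection{The Feynman transforms}\label{sec:feyn}

We spell out the definitions of \cite[Section 2]{BBW}. Let $\bar C(\Gamma)$ be
defined like $C(\Gamma)$, but with the factor $\Q\xi$ at each bivalent vertex. The
complex $\Feyn(\BV^*)$ is given by \eqref{equ:GC} with coefficients $\bar C$, where
now all graphs and all splittings are allowed and cocompositions are reduced.
Splitting a bivalent vertex gives zero. Splitting a single half-edge $h$ off another
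vertex sends $c$ to $\xi\,\iota_hc$.

A generator of $\Feyn_\kk(D\BV^*)$ is an outer graph whose vertices are decorated by
$\bar C$-decorated trees. Inserting the trees gives a graph $\Gamma$, a forest
$F\subset E\Gamma$ and an element $x_F\otimes c$, where $x_F=\prod_{e\in F}x_e$ and
$c\in\bar C(\Gamma)$. The differential is
\[
d(x_F\otimes c)=\sum_sx_{e_s}x_F\otimes c|_{\Gamma_s}
+\sum_{e\notin F,\ F\cup e\text{ a forest}}x_ex_F\otimes c .
\]

It is more convenient to record the complement of $F$. Let $Y(\Gamma)$ be the
exterior algebra on symbols $y_e$, $e\in E\Gamma$, of degree $-1$ and weight $0$,
modulo the span of the monomials $y_U$ for which $E\Gamma\setminus U$ contains a
cycle. Give it the differential $\partial=\sum_e\partial/\partial y_e$. Along a
contraction, let $y_U$ restrict to $y_U$. For $o\in\det\Gamma$, identify
\[
y_{e_1}\cdots y_{e_k}\otimes o\quad\text{with}\quad
\frac{\partial}{\partial x_{e_1}}\cdots\frac{\partial}{\partial x_{e_k}}\,o .
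\]
Since $x_eo=0$, multiplication by $x_e$ corresponds to $\partial/\partial y_e$.
Therefore $\Feyn_\kk(D\BV^*)$ is given by \eqref{equ:GC} with coefficients
$Y\otimes\bar C$, again allowing all graphs and splittings.

Since $2g+n\geq3$, each graph $\Gamma$ is a subdivision of a unique stable graph,
its \emph{core}. Each edge of $\Gamma$ lies on an edge or a leg of the core. Let
$K_P\subset\Feyn_\kk(D\BV^*)$ be the subcomplex spanned by the generators for which
no edge of $U$ lies on a leg outside $P$. The condition at a leg says precisely that
this leg is not attached to a bivalent vertex of the outer graph $\Gamma/F$. So
$K_\emptyset$ is the amputated transform. (It is dual to the quotient that
\cite[Section 2.9]{BBW} describes for cooperads.)

\section{Reduction to stable graphs}

\begin{prop}\label{prop:stable}
There are weight-preserving quasi-isomorphisms, compatible with relabelling the legs,
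\[
\Feyn(\BV^*)\simeq\GC(A_\emptyset),\qquad K_P\simeq\GC(Y\otimes A_P).
\]
\end{prop}

For $M=\Q$ or $M=Y$, let $K(M,P)$ be the complex \eqref{equ:GC} on all graphs
$\Gamma$, with coefficients $M(G)\otimes\bar C(\Gamma)$ for $G$ the core of
$\Gamma$, modulo the subcomplex of graphs in which some leg in $P$ is subdivided.
Then $K(\Q,\emptyset)=\Feyn(\BV^*)$, so the proposition follows from the next two
lemmas.

\begin{lemma}
There is a quasi-isomorphism $K_P\to K(Y,P)$.
\end{lemma}

\begin{proof}
Send a generator to zero if a leg in $P$ is subdivided. Otherwise each $e\in U$ lies
on an edge $\bar e$ of the core $G$, and we substitute $y_e\mapsto y_{\bar e}$. Let
$\bar U$ be the image of $U$. The set $E\Gamma\setminus U$ contains a cycle if and
only if $EG\setminus\bar U$ does, so the substitution is well defined. It commutes
with $\partial$ and with splittings.

Filter by the number of edges of $\Gamma$. This leaves only the differential
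$\partial$, so we may fix $\Gamma$. If an edge $e$ lies on a leg in $P$, then $e$ is
in no cycle, and multiplication by $y_e$ contracts the source to zero. If there is
no such edge, filter further by $|\bar U|$. The part of the source with given
$\bar U$ is then
\[
\bigotimes_{f\in\bar U}\Lambda^{\geq1}[y_e:\bar e=f].
\]
Each factor is the shifted chain complex of a simplex, and our map is the tensor
product of the augmentations. It is therefore a quasi-isomorphism onto
$\Q y_{\bar U}$.
\end{proof}

\begin{lemma}
The inclusion $\GC(M\otimes A_P)\to K(M,P)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Fix a core $G$. A subdivision is given by the number $k_\epsilon$ of bivalent
vertices on each strand. We record it as a monomial $\prod u_\epsilon^{k_\epsilon}$
in variables of degree $2$. To fix signs, order the odd symbols along an edge
$(h,h')$ as $w=x_0\xi_1x_1\cdots\xi_kx_k$, and along a leg as
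$x_1\xi_1\cdots x_k\xi_k$, starting from the vertex of $G$.

Creating a bivalent vertex multiplies by $x\xi$. At $h$, the result $x\xi w$ is in
the standard order. At $h'$, it is $x\xi w=-w\,\xi x$, which is minus the standard
order. Hence the generators with core $G$, with the part of the differential that
preserves the core, form the $\Aut G$-coinvariants of
\[
\Bigl(\det G\otimes M(G)\otimes C(G)\otimes\Q[u_\epsilon],\quad
d_M+\sum_\epsilon u_\epsilon\kappa_\epsilon\Bigr).
\]
In particular, $\GC(M\otimes A_P)$ is a subcomplex.

Let $\theta_\epsilon=\theta_h$ for an edge $\epsilon=(h,h')$ and
$\theta_\epsilon=\theta_j$ for a leg $\epsilon=j$. By Lemma~\ref{lem:split},
\[
\Bigl(C(G)\otimes\Q[u_\epsilon],\sum_\epsilon u_\epsilon\kappa_\epsilon\Bigr)
\cong A_P(G)\otimes\bigotimes_\epsilon
\Bigl(\Lambda[\theta_\epsilon]\otimes\Q[u_\epsilon],\
u_\epsilon\frac{\partial}{\partial\theta_\epsilon}\Bigr).
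\]
Each factor indexed by a strand has cohomology $\Q\cdot1$. Filtering by the number
of edges of the core finishes the proof.
\end{proof}

\section{The pairing and proof of Theorem \ref{thm:duality}}

\subsection{Integration}

Let $G$ be trivalent. It has $N$ edges, and $A_P(G)$ is the exterior algebra on the
$N+p$ elements $\theta_h+\theta_{h'}$, for edges $\{h,h'\}$, and $\theta_j$, for
$j\in P$. Write $P=\{j_1<\dots<j_p\}$ and define
\[
\int=\iota_{j_1}\cdots\iota_{j_p}\prod_{e\in EG}
\Bigl(\frac{\partial}{\partial x_e}\,\iota_e\Bigr)\colon\
\det G\otimes A_P(G)\to\Q .
\]
This extracts the top coefficient, so
\begin{equation}\label{equ:torus}
(o\otimes a,\,b)\mapsto\int o\otimes ab\quad\text{is a perfect pairing of }
\det G\otimes A_P(G)\text{ with }A_P(G).
\end{equation}
The operators indexed by edges are even. Hence $\int$ is invariant under
automorphisms, and a permutation of $P$ changes it by its sign. On graphs that are
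not trivalent we set $\int=0$. The resulting functional on $\GC(A_P)$ is supported
in degree $2N+p$ and weight $2N+2p$.

\begin{lemma}\label{lem:stokes}
For every stable graph $G$ and $o\otimes a\in\det G\otimes A_P(G)$ we have
$\sum_s\int x_{e_s}o\otimes a|_{G_s}=0$, the sum being over stable splittings.
\end{lemma}

\begin{proof}
All terms vanish unless $a$ has degree $N+p$ and $G$ is trivalent except for one
four-valent vertex $v$. In that case
$b=\iota_{j_1}\cdots\iota_{j_p}\prod_{e\in EG}\iota_e\,a$ has degree $1$ and is
killed by every $\iota_h$. By (B1), the sum is a multiple of the left side of
\begin{equation}\label{equ:lantern}
\sum_s\iota_{e_s}(b|_{G_s})=\sum_{h\in S_v}\iota_hb .
\end{equation}
This identity holds for all $b\in C^1(G)$. To see this, take $b=E_{ij}$ and use
(B2). If $i,j\in S_v$, both sides equal $2$, since two of the three stable
splittings separate $i$ from $j$. Otherwise both sides vanish. For our $b$ the right
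side is zero.
\end{proof}

\begin{remark}
Equation \eqref{equ:lantern} is the lantern relation, read in the first homology of
the mapping class group of the four-holed sphere.
\end{remark}

\subsection{Definition of the pairing}

Let $\Hom(Y,A_P)$ be the complex of natural transformations $Y\to A_P$ of all
degrees.

\begin{lemma}\label{lem:hom}
There is an isomorphism of complexes $\GC(A_P)\cong\Hom(Y,A_P)$.
\end{lemma}

\begin{proof}
The space $Y(\Gamma)$ has one basis element $y_{E\Gamma\setminus F}$ for each forest
$F$. This element is the restriction of the top monomial of $Y(\Gamma/F)$. So a
natural transformation $\phi$ is freely determined by its values on the top
monomials $y_{EG}$, subject only to compatibility with isomorphisms. The line
$\Q y_{EG}$ is dual to $\det G$, and hence $\phi$ is the same as an
isomorphism-invariant family $\phi_G\in\det G\otimes A_P(G)$.

The element $\partial y_{EG}$ is the alternating sum of the $y_{EG\setminus e}$ over
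the non-loop edges $e$. Thus
\[
(d\phi)_G=\sum_{e\text{ not a loop}}x_e\,\phi_{G/e}|_G,
\]
up to a sign that depends only on the degree and the number of edges, and that we
absorb into the identification.

Now send a generator $o\otimes a$ on $G$ to the family
$\phi_\Gamma=\sum_{\sigma\colon\Gamma\cong G}\sigma^*(o\otimes a)$. This is the usual
isomorphism from coinvariants to invariants. It is a chain map because pairs
$(s,\ \Gamma\cong G_s)$ correspond bijectively to pairs $(e,\ \Gamma/e\cong G)$.
\end{proof}

Restrictions in $A_P$ are multiplicative. So each $\phi\in\Hom(Y,A_P)$ gives a
natural transformation $Y\otimes A_P\to A_P$, $y\otimes a\mapsto\phi(y)a$, and hence
a map $\GC(Y\otimes A_P)\to\GC(A_P)$. By naturality, this map commutes, in the
graded sense, with the splitting part of the differential. Its commutator with
$\partial$ is the map given by $d\phi$. By Lemma~\ref{lem:stokes}, the formula
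\begin{equation}\label{equ:pairing}
\langle\phi,\ o\otimes y\otimes a\rangle=(-1)^{|\phi||o|}\int o\otimes\phi(y)\,a
\end{equation}
therefore defines a pairing of the complexes $\Hom(Y,A_P)$ and $\GC(Y\otimes A_P)$.

\subsection{A local statement}

For a stable graph $G$, let
\[
L_P(G)=\bigoplus_{(T_v)}\det\Gamma\otimes A_P(\Gamma).
\]
Here $(T_v)$ runs over all choices of a stable tree $T_v$ with legs $S_v$ for each
vertex $v$ of $G$, and $\Gamma$ is obtained by inserting these trees into $G$. The
differential is the sum over stable splittings. By Lemma~\ref{lem:stokes}, there is
a chain map, up to a degree shift,
\[
\Pi_{G,P}\colon L_P(G)\to A_P(G)^*,\qquad
o\otimes a\mapsto\Bigl(b\mapsto\int o\otimes a\cdot b|_\Gamma\Bigr).
\]

We use the following classical result \cite{GJ,Ma}, see also
\cite[Section 13.3]{LoV}. The operad $\Ger$ is generated by binary operations, has
$\dim\Ger(r)=r!$, is Koszul, and is its own Koszul dual up to suspension. In
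particular, the cobar complex
\begin{equation}\label{equ:cobar}
\bigoplus_T\det T\otimes\Ger^*(T),
\end{equation}
summed over stable rooted trees with $r$ leaves, has cohomology of total dimension
$r!$.

\begin{prop}\label{prop:local}
The map $\Pi_{G,P}$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
\emph{Step 1: Reduction to one vertex.}
Choose the elements $\theta_h\in C^1(G)$ and restrict them to all the graphs
$\Gamma$. Let $\Theta$ be the exterior algebra on the $\theta_h+\theta_{h'}$, for
edges of $G$, and the $\theta_j$, for $j\in P$.

Consider the joint kernel in $C(\Gamma)$ of the $\kappa_e$ for the edges $e$ of the
trees. By (B1) and Lemma~\ref{lem:split}, it equals
$\Lambda[\theta_h]\otimes\bigotimes_vA_\emptyset(T_v)$, with $h$ running over the
half-edges of $G$. Imposing the conditions for the strands of $G$ gives
\[
A_P(\Gamma)=\Theta\otimes\bigotimes_vA_\emptyset(T_v).
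\]
This decomposition respects products and restrictions. In $\int$, apply first the
operators belonging to $EG$ and to $P$. They extract the top coefficient in
$\Theta$, and the remaining operators are the integrals over the $T_v$.

So, up to signs and shifts, $\Pi_{G,P}$ is the tensor product of the isomorphism
$\det G\otimes\Theta\cong\Theta^*$ and the maps $\Pi_{c_v,\emptyset}$, where $c_v$ is
the one-vertex tree with legs $S_v$. It thus suffices to treat one-vertex trees. The
same decomposition shows that for a one-vertex tree the claim does not depend on
$P$. We may therefore assume that $G=c$ has one vertex and legs $0,\dots,r$, and
that $P=\{0\}$.

\smallskip
\emph{Step 2: $L_{\{0\}}(c)$ is the complex \eqref{equ:cobar}.}
Root each tree $T$ at the leg $0$. Every vertex $v$ then has one output $0_v$ and
several inputs. For an input $k$ of $v$ put $\eta_k=E_{0_vk}$. By (B3),
$\Ger^*(T)=C(T)/(\eta_k)$.

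Each strand contains exactly one input $h$. Its operator is $\iota_h$ if $h$ is a
leaf, and $\iota_h-\iota_{0_w}$ if $h$ is joined to the output of a vertex $w$. This
operator takes the value $1$ on $\eta_h$, the value $-1$ on $\eta_k$ for the inputs
$k$ of $w$, and the value $0$ on all other $\eta_k$. These values form a
unitriangular matrix when the inputs are ordered by distance from the root. So the
span of the $\eta_k$ has a basis dual to the $\kappa_\epsilon$. By
Lemma~\ref{lem:split}, the projection $A_{\{0\}}(T)\to\Ger^*(T)$ is an isomorphism.
It commutes with restrictions by (B3).

\smallskip
\emph{Step 3: Counting dimensions.}
By Step 2, both $H(L_{\{0\}}(c))$ and $A_{\{0\}}(c)^*=\Ger(r)$ have dimension $r!$.
It remains to show that $\Pi_{c,\{0\}}$ is surjective on cohomology. Every element
supported on trivalent trees is a cocycle. Suppose that $b\in\Ger^*(r)$ pairs to
zero with all of them. Then $b|_T=0$ for every trivalent tree $T$, by
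\eqref{equ:torus}. This means that $b$ vanishes on all composites of binary
operations. These span $\Ger(r)$, so $b=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:duality}}

By Proposition~\ref{prop:stable} and Lemma~\ref{lem:hom}, it suffices to show that
the chain map
\[
\GC(Y\otimes A_P)\to\Hom(Y,A_P)^*[-2N-p]
\]
given by \eqref{equ:pairing} is a quasi-isomorphism. The statements about degrees,
weights and signs then follow from the corresponding properties of $\int$.

Grade both sides by the number of symbols $y_e$. The map preserves this grading, and
the terms of the differentials that come from $\partial$ lower it by one. On the
associated graded of the resulting filtration, the target has zero differential and
the source has only the splitting differential.

Sort the generators $(\Gamma,y_U)$ of the source by the stable graph
$G=\Gamma/(E\Gamma\setminus U)$. Such a generator is the same as $G$ together with a
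tree at each vertex, and $\phi(y_U)=\phi(y_{EG})|_\Gamma$. Up to signs, the
associated graded map is therefore the direct sum over $[G]$ of the maps
\[
\mathrm{id}\otimes\Pi_{G,P}\colon
\bigl(\Q y_{EG}\otimes L_P(G)\bigr)_{\Aut G}\to
\bigl(\Q y_{EG}\otimes A_P(G)^*\bigr)_{\Aut G}.
\]
These are quasi-isomorphisms by Proposition~\ref{prop:local}. \qed

\section{Proofs of Theorems \ref{thm:top} and \ref{thm:two}}

\subsection{Proof of Theorem \ref{thm:top}}

Apply Theorem~\ref{thm:duality} with $P=\emptyset$ and with $P=\{1,\dots,n\}$. Both
$K_P$ and $\GC(A_P)$ have nonnegative weights, which gives (1). Since
$\gr_0\GC(A_P)=\GC(\Q)=\Feyn(\Com^*)$, the case $W=0$ gives (3).

In weight $0$ there are no bivalent vertices and all decorations lie in $\Com^*$.
Hence $\gr_0K_P=\Feyn_\kk(D\Com^*)$ for every $P$. For $n=0$, we recall the standard
identification of this complex. The spine of Outer space is contractible, and
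$\Out(F_g)$ acts on it with finite stabilizers \cite{CuV}. It is a cube complex with
one orbit of cubes for each pair $(\Gamma,F)$ of a stable graph and a forest. The
faces of such a cube are $(\Gamma/e,F\setminus e)$ and $(\Gamma,F\setminus e)$ for
$e\in F$ \cite{CoV}. After rescaling generators by $(-1)^{|E\Gamma|}$, the complex of
Section~\ref{sec:feyn} is the complex of invariant cellular cochains of the spine.
It therefore computes $H^\bullet(\Out(F_g))$, which proves (2). \qed

\subsection{The weight 2 part}\label{sec:two}

In this subsection all coefficient systems are placed in degree $0$. Let $A^1_P$ be
the degree one part of $A_P$, and let $\cH(G)=\bigoplus_vH^2(\MM_{0,S_v})$. Then
\[
\gr_2\GC(A_P)=\GC(A_P^1)[-1],\qquad\gr_2\Feyn(\HyCom^*)=\GC(\cH)[-2].
\]
We use the following facts from \cite{Ke} and \cite[Section 3]{AC}. For $|S|=r\geq3$,
the space $H^2(\MM_{0,S})$ has dimension $2^{r-1}-1-\binom r2$. It is spanned by the
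boundary divisors $B_s$ of the stable splittings $s$, and
\begin{equation}\label{equ:keel}
\psi_i+\psi_j=\sum_{s\text{ separates }i\text{ from }j}B_s .
\end{equation}
Under restriction along $s$, the $\psi$-classes are preserved, and $B_s$ goes to
$-\psi_h-\psi_{h'}$, where $e_s=\{h,h'\}$. Any other $B_t$ goes to the divisor that
induces the partition $t$, or to zero if there is none.

Let $\Sigma(G)$ be the set of all edges and all stable splittings of $G$. A
contraction $\Gamma\to G$ induces a map $\Sigma(\Gamma)\to\Sigma(G)$ as follows. A
surviving edge goes to itself. A collapsed edge or a splitting cuts one of the trees
$T_v$ in two, and goes to the resulting partition of $S_v$. The functions on
$\Sigma(G)$ thus form a coefficient system $\Q^\Sigma$, with basis $\delta_t$ for
$t\in\Sigma(G)$.

\begin{lemma}\label{lem:ses}
There is an exact sequence of coefficient systems
\[
0\to A^1_P\xrightarrow{\ \alpha\ }\Q^\Sigma\oplus\Q^P\xrightarrow{\ \beta\ }\cH\to0,
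\]
in which $\Q^P$ is constant and $\beta(\delta_j)=-\psi_j$ for $j\in P$.
\end{lemma}

\begin{proof}
Let $\alpha(a)$ take the value $\iota_ta$ on an edge or leg $t$, and the value
$\iota_{e_s}(a|_{G_s})$ on a splitting $s$. Put $\beta(\delta_s)=B_s$, and
$\beta(\delta_e)=-\psi_h-\psi_{h'}$ for $e=\{h,h'\}$. The map $\alpha$ is natural by
(B1), and $\beta$ is natural by the restriction formulas above.

First let $G$ be a one-vertex tree with leg set $S=P$ of size $r$. The middle term
is the space of functions on the $2^{r-1}-1$ partitions of $S$ into two nonempty
parts. By (B2), $\alpha(E_{ij})$ is the indicator function of the partitions that
separate $i$ from $j$. So $\beta\alpha=0$ by \eqref{equ:keel}. If
$f=\alpha(\sum c_{ij}E_{ij})$, then
\[
2c_{ij}=f(\{i\})+f(\{j\})-f(\{i,j\}),
\]
where a partition is named by one of its parts. Hence $\alpha$ is injective. As
$\beta$ is surjective, the sequence is exact by counting dimensions.

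For general $G$, take the direct sum of these sequences over the vertices. In its
middle term, $\Q^{\Sigma(G)}\oplus\Q^P$ is the subspace of functions that agree on
the two halves of each edge and vanish on the legs outside $P$. The preimage of this
subspace in $C^1(G)$ is $A^1_P(G)$ by definition. The subspace still surjects onto
$\cH(G)$, because it contains every $\delta_s$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
The complex $\GC(\Q^\Sigma)$ is acyclic for $(g,n)\neq(1,1)$.
\end{lemma}

\begin{proof}
Let $V_+$ be spanned by the generators $(G,\delta_t)$ in which $t$ is a non-loop
edge or a loop at a trivalent vertex. This is a subcomplex. Let $V_-$ be spanned by
the remaining generators. It suffices to show that the component $f\colon V_-\to V_+$
of the differential is bijective, since the complex is then the cone of an
isomorphism.

If $t$ is a splitting, then $f(G,\delta_t)=(G_t,\delta_{e_t})$. Contracting the
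marked edge inverts this operation, so these generators map isomorphically onto
those with a marked non-loop edge.

If $t$ is a loop at a vertex of valence $\geq4$, then modulo generators with a
marked non-loop edge, $f(G,\delta_t)$ has a single term. In it, the loop has been
split off onto a new trivalent vertex. This operation is inverted by contracting the
other edge at that vertex. Such an edge always exists, because if the third
half-edge were a leg we would have $(g,n)=(1,1)$.

So $f$ is triangular with invertible diagonal blocks.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

Lemmas~\ref{lem:ses} and~\ref{lem:acyclic} give a long exact sequence
\[
\cdots\to\bigoplus_{j\in P}H^{k-2}(\Feyn(\Com^*))\xrightarrow{(-\psi_j)_j}
\gr_2H^k(\Feyn(\HyCom^*))\to\gr_2H^k(\GC(A_P))\to
\bigoplus_{j\in P}H^{k-1}(\Feyn(\Com^*))\to\cdots .
\]
For $P=\emptyset$, its middle map is an isomorphism. Together with
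$\GC(A_\emptyset)\simeq\Feyn(\BV^*)$, this is the third formula of the theorem.
Together with the case $W=2$ of Theorem~\ref{thm:duality}, it is the first.

For $P=\{1,\dots,n\}$, dualizing the sequence gives
\[
0\to\coker\Psi_\wedge^{-k-1}\to\bigl(\gr_2H^k(\GC(A_P))\bigr)^*\to
\ker\Psi_\wedge^{-k}\to0 .
\]
By Theorem~\ref{thm:duality}, the middle term is isomorphic to
$\gr_{6g-8+4n}H^{6g-6+3n-k}(\Feyn_\kk(D\BV^*))$. This is the second formula. \qed

\begin{thebibliography}{BBW}

\bibitem[AC]{AC} E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups
of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998).

\bibitem[BBW]{BBW} M.~Borinsky, B.~Br\"uck and T.~Willwacher, \emph{Weight 2
cohomology of graph complexes of cyclic operads and the handlebody group},
arXiv:2308.16845.

\bibitem[Bu]{Bu} R.~Budney, \emph{The operad of framed discs is cyclic}, J. Pure
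Appl. Algebra 212 (2008).

\bibitem[CoV]{CoV} J.~Conant and K.~Vogtmann, \emph{On a theorem of Kontsevich},
Algebr. Geom. Topol. 3 (2003).

\bibitem[CuV]{CuV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and
automorphisms of free groups}, Invent. Math. 84 (1986).

\bibitem[DCV]{DCV} G.~C.~Drummond-Cole and B.~Vallette, \emph{The minimal model for
the Batalin--Vilkovisky operad}, arXiv:1105.2008.

\bibitem[Ge]{Ge} E.~Getzler, \emph{Batalin--Vilkovisky algebras and two-dimensional
topological field theories}, Comm. Math. Phys. 159 (1994).

\bibitem[GJ]{GJ} E.~Getzler and J.~D.~S.~Jones, \emph{Operads, homotopy algebra and
iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem[GK]{GK} E.~Getzler and M.~Kapranov, \emph{Modular operads}, Compositio
Math. 110 (1998).

\bibitem[Gi]{Gi} J.~Giansiracusa, \emph{The framed little 2-discs operad and
diffeomorphisms of handlebodies}, J. Topol. 4 (2011).

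\bibitem[GS]{GS} J.~Giansiracusa and P.~Salvatore, \emph{Cyclic operad formality for
compactified moduli spaces of genus zero surfaces}, Trans. Amer. Math. Soc. 364
(2012).

\bibitem[HP]{HP} L.~Hainaut and D.~Petersen, \emph{Top weight cohomology of moduli
spaces of Riemann surfaces and handlebodies}, arXiv:2305.03046.

\bibitem[Ke]{Ke} S.~Keel, \emph{Intersection theory of moduli space of stable
$n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem[LaV]{LaV} A.~Lazarev and A.~A.~Voronov, \emph{Graph homology: Koszul and
Verdier duality}, arXiv:math/0702313.

\bibitem[LoV]{LoV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren
Math. Wiss. 346, Springer, 2012.

\bibitem[Ma]{Ma} M.~Markl, \emph{Distributive laws and Koszulness}, Ann. Inst.
Fourier 46 (1996).

\bibitem[PW]{PW} S.~Payne and T.~Willwacher, \emph{Weight 2 compactly supported
cohomology of moduli spaces of curves}, arXiv:2110.05711.

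\bibitem[W]{W} T.~Willwacher, \emph{Cyclic model for the dg dual of the BV operad},
arXiv:2311.09037.

\end{thebibliography}

\end{document}
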